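\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\n}{\mathbf{n}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Fermion Stars with Extra Dimensions:\\ the Law of the Maximum Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stars made of degenerate Kaluza--Klein fermions have so far been studied numerically.
We determine their maximum mass analytically, up to factors depending only on the number $d$ of extra dimensions.
The result covers all radii, all central densities, and periodic or anti-periodic fermions, and it includes the back-reaction on the extra dimensions.
Apart from the mass of the lightest mode, only the three largest radii enter.
In five and six dimensions we prove the exact asymptotic law for large radii.
In seven dimensions we show that the number of maxima of the mass curve in the weak-field regime grows without bound with the radius.
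In the Newtonian limit there are infinitely many stable families of stars.
\end{abstract}

\section{Introduction}

Neutron stars with a compact fifth dimension were considered by Liddle, Moorhouse and Henriques \cite{LMH}.
Kan and Shiraishi \cite{KS1} added the Kaluza--Klein (K-K) modes of the fermion and integrated the field equations for radii up to four Compton wavelengths.
They found a layered interior, a maximum mass that falls as the radius grows, and in some cases a mass curve with two maxima.
In \cite{KS2} they treated tori.
From six-dimensional examples they concluded that the decrease is governed by the volume of the extra space, and in seven or more dimensions they found a single maximum.
The anti-periodic case and stability were left open.
Later work \cite{BKLP,HFB} has dealt with the equation of state and with nuclear forces, again numerically and with a rigid internal metric.

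In this paper we keep the model of \cite{KS1,KS2} and treat all sizes at once.
Let $a_1\ge\dots\ge a_d$ be the radii far from the star, $m_*$ the mass of the lightest mode there, and $G$ the four-dimensional Newton constant.
We prove that
\[
 M_{\max}\asymp \frac{1}{G^{3/2}m_*^2}\prod_{i\le\min(d,3)}(1+m_*a_i)^{-1/2},
\]
where $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $d$.
Thus the volume rule holds for up to three large dimensions and fails from four on.
For $d=1,2$ we show that the ratio has a limit at large radii.
For the borderline case $d=3$ we show that a large torus of radius $a$ gives at least a constant times $(m_*a)^{1/3}$ maxima.

Several tools are adapted from four-dimensional theory.
Our compactness bound is of Buchdahl's type \cite{Buch}; see \cite{TKW} for scalar-tensor gravity.
The finite-radius argument follows the idea of Ramming and Rein \cite{RR}.
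The treatment of high densities by a monotone function follows Heinzle, R\"ohr and Uggla \cite{HRU}.
For stability we use a theorem of Lin and Zeng \cite{LZ}.

We set $\hbar=c=1$. Below, $c$ and $C$ denote positive constants, which depend only on $d$ unless stated otherwise.

\section{Matter}

\subsection{(3+1) dimensions}

For a cold gas with mass $m$, chemical potential $\mu>m$ and $g$ spin states, put
\begin{align*}
 P_4&=\frac{g}{6\pi^2}\int_m^\mu (E^2-m^2)^{3/2}dE, &
 \rho_4&=\frac{g}{2\pi^2}\int_m^\mu E^2(E^2-m^2)^{1/2}dE,\\
 \N_4&=\frac{g}{6\pi^2}(\mu^2-m^2)^{3/2}, &
 \tau_4&=\frac{g}{2\pi^2}\int_m^\mu (E^2-m^2)^{1/2}dE .
\end{align*}
All four vanish for $\mu\le m$.
Each is $(\mu^2-m^2)_+^{3/2}$ times a smooth function, and so is $C^1$.
The ratio $(\rho_4+3P_4)/\mu^4$ is a non-increasing function of $m/\mu$ alone.

\subsection{(4+d) dimensions}

Let the extra space be a rectangular torus with local radii $b_i$, and let the bulk fermion have mass $m>0$.
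Put $\alpha_i=0$ for a periodic direction and $\alpha_i=\frac12$ for an anti-periodic one.
The K-K masses are
\[
 m_\n^2=m^2+\sum_i\frac{(n_i+\alpha_i)^2}{b_i^2},\qquad \n\in\mathbb Z^d ,
\]
and the lightest is $m_0$.
We integrate all densities over the torus.
Then $\rho$, $P$ and $\N$ are the sums of $\rho_4$, $P_4$ and $\N_4$ over the masses $m_\n$.
The pressure along the $i$th circle and the scalar density are
\[
 P_i=\sum_\n\frac{(n_i+\alpha_i)^2}{b_i^2}\,\tau_4(\mu,m_\n),\qquad
 \sigma=m^2\sum_\n\tau_4(\mu,m_\n).
\]
The spectrum is even in each internal momentum, so the stress tensor is diagonal.
We have
\begin{equation}\label{thermo}
 \rho=3P+\sum_iP_i+\sigma,\qquad \rho+P=\mu\N,\qquad
 dP=\N d\mu+\sum_iP_i\,d\ln b_i .
\end{equation}

With $k^2=\mu^2-m_0^2>0$,
\begin{equation}\label{count}
 \N\asymp g\,k^3\prod_{i=1}^d(1+kb_i),\qquad \mu\N\le\rho+3P\le2\mu\N .
\end{equation}
Indeed, $m_\n^2-m_0^2=\sum_i n_i(n_i+2\alpha_i)/b_i^2$.
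Every occupied mode therefore has $|n_i|\le1+kb_i$, and every mode with $-kb_i/\sqrt{2d}\le n_i\le0$ has $\mu^2-m_\n^2\ge k^2/2$.

\section{Space-Time}

We start from the static metric
\[
 ds^2=-e^{2\nu}dt^2+d\ell^2+\varrho^2d\Omega_2^2+\sum_ib_i^2d\chi_i^2,\qquad b_i=a_ie^{\Phi_i},
\]
where $\chi_i$ has period $2\pi$ and all functions depend only on $\ell$.
Define
\[
 \Phi=\sum_i\Phi_i,\quad \lambda=\nu+\tfrac12\Phi,\quad r=\varrho\,e^{\nu+\Phi},\quad
 G=\frac{G_{4+d}}{\prod_i2\pi a_i},\quad A=8\pi Ge^{-2\lambda-2\Phi}.
\]
By \eqref{thermo}, the conservation law $P'=-(\rho+P)\nu'+\sum_iP_i\Phi_i'$ gives
\begin{equation}\label{mu}
 \mu=\mu_\infty e^{-\nu},\qquad \mu_\infty=\text{const}.
\end{equation}
We use \eqref{mu} to define $\mu$ outside the matter as well.
A \emph{star} is a solution with a regular centre and
\[
 \kappa\equiv k(0)/m_0(0)>0 .
\]

Constant shifts of $\nu$ and $\Phi_i$ only change the normalisation.
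Once these functions are known to converge, we make them vanish at infinity.
The $a_i$ are then the asymptotic radii, which all stars in one universe share.
(In \cite{KS1,KS2} the radii and $G$ are fixed at the centre instead.)
We write
\[
 m_*^2=m^2+\sum_i\frac{\alpha_i^2}{a_i^2},\qquad \bar M=\frac1{g^{1/2}G^{3/2}m_*^2},
\]
and set $a_i=0$ for $i>d$.

\section{Equations}

With $\partial=\varrho^2e^{\nu+\Phi}d/d\ell$, the Einstein equations are
\begin{gather*}
 \partial^2\nu=r^4A\Big(\rho-\frac{\sigma}{d+2}\Big),\qquad
 \partial^2\Phi_i=-r^4A\Big(P_i+\frac{\sigma}{d+2}\Big),\\
 \partial^2\ln\varrho=r^2-r^4A\Big(P+\frac{\sigma}{d+2}\Big),\\
 (\partial\ln r)^2=r^2+r^4AP+(\partial\lambda)^2+\tfrac12\sum_i(\partial\Phi_i)^2+\tfrac14(\partial\Phi)^2 .
\end{gather*}
The last equation shows that $r$ has no critical point, so we may take it as the radial coordinate.
Differentiating that equation reproduces the one for $\varrho$.

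Put $\partial=r^2H\,d/dr$, $T=\partial\lambda$, $Q_i=-\partial\Phi_i$ and $Q=\sum_iQ_i$.
Then
\[
 ds^2=e^{-\Phi}\Big[-e^{2\lambda}dt^2+e^{-2\lambda}\Big(\frac{dr^2}{H^2}+r^2d\Omega_2^2\Big)\Big]+\sum_ib_i^2d\chi_i^2,
\]
and the equations become
\begin{equation}\label{sys}
\begin{gathered}
 \lambda'=\frac{T}{r^2H},\qquad \Phi_i'=-\frac{Q_i}{r^2H},\qquad
 T'=\frac{r^2w}{H},\qquad Q_i'=\frac{r^2A}{H}\Big(P_i+\frac{\sigma}{d+2}\Big),\\
 w=\tfrac12A(\rho+3P),\qquad
 H^2=1+r^2AP+\frac1{r^2}\Big(T^2+\tfrac12\sum_iQ_i^2+\tfrac14Q^2\Big),
\end{gathered}
\end{equation}
with $T(0)=Q_i(0)=0$.
Written as integral equations for $\lambda$ and $\Phi_i$, with $T/r^3$ and $Q_i/r^3$ as auxiliary unknowns, they are solved near $r=0$ by contraction.
The solution is unique and depends on the central data in a $C^1$ manner.

\begin{lemma}\label{apriori}
Let $z=T/r$. In every star:
\begin{enumerate}
\item[(a)] $Q_i\ge0$ and $Q\le2T$. Hence $0\le-\Phi'\le2\lambda'$ and $\lambda'\le\nu'\le2\lambda'$.
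\item[(b)] Each $\mu/m_\n$ decreases strictly, and $\lambda'\le-(\ln(\mu/m_0))'\le4\lambda'$.
\item[(c)] $we^{6\lambda}$ and $w$ are non-increasing.
\item[(d)] $r^2w\le3z$, $T/r^3$ is non-increasing, $z<3$ and $1\le H\le7$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{thermo}, $0\le Q_i'$ and $Q'\le2T'$, which gives (a).
Part (b) follows from \eqref{mu} and $0\le(\ln m_\n)'\le-\Phi'$.
By \eqref{mu},
\begin{equation}\label{w}
 w=4\pi G\mu_\infty^4\,e^{-6\lambda}\,\frac{\rho+3P}{\mu^4}.
\end{equation}
The last factor is a sum of non-increasing functions of the $m_\n/\mu$, so (b) gives (c).

For (d), let $q=r^2w/z$, so that $q\to3$ as $r\to0$.
Where $w>0$, (c) and \eqref{sys} give
\[
 \frac{rq'}{q}\le3-\frac{6z+q}{H}.
\]
Since $\rho+3P\ge6P$ and $Q\le2T$, we have $H^2\le1+qz/3+4z^2$.
If $q\ge3$, this is at most $(2z+q/3)^2$, and then $q'\le0$.
Hence $q\le3$ everywhere, and $rT'/T=q/H\le3$.
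Also $H>z$, so $rz'/z=q/H-1$ is negative whenever $z\ge3$.
Therefore $z<3$ and $H\le1+2z<7$.
\end{proof}

\section{Results}

\subsection{Interior structure}

\begin{theorem}\label{exist}
Every star extends to all $r$, has no horizon, and has a finite radius $R$ and a finite mass $M$.
Each occupied K-K mode fills a ball about the centre.
For any asymptotic radii and any $\kappa>0$ there is a star with these data.
\end{theorem}

\begin{proof}
By Lemma \ref{apriori}, $Q/2\le T\le w(0)r^3/3$ and $H\ge1$.
The solution therefore stays bounded on bounded intervals and is global.
The statement on the modes is part (b) of that lemma.

Suppose the matter fills all space. In this paragraph constants may depend on the solution.
Since $\mu>m$, the function $\nu$ is bounded, and by (a) so are $\lambda$ and $\Phi_i$.
Let $u=\lambda(\infty)-\lambda$.
As $T$ increases and $H\le7$, we have $u\ge z/7\ge c/r$ for large $r$.
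By (b), $k^2\ge2m^2u$, so $w\ge cu^s$ with $s=3/2$.
But $r^2w\le3z\le21u$.
Hence $r^{3-s}$ is bounded, which is absurd.
This argument works for any exponent $1\le s<3$.

For $r\ge R$, $T$ and $Q_i$ are constant and $H=1+O(r^{-2})$.
Thus $\lambda$ and $\Phi_i$ converge, $\lambda=-T/r+O(r^{-3})$, and the ADM mass is $M=T(R)/G$.
Moreover
\[
 -\lambda(R)\le z_s\equiv GM/R<3 .
\]
By (a), $\Phi(R)\le6$ and $\nu(R)\ge-6$.
Using $\mu(R)=m_0(R)$ and (b), we obtain
\begin{equation}\label{surf}
\begin{gathered}
 \mu_\infty\ge e^{-12}m_*,\qquad -\lambda(0)\le3+\tfrac12\ln(1+\kappa^2),\\
 0\le\Phi_i(0)\le\Lambda\equiv6+\ln(1+\kappa^2).
\end{gathered}
\end{equation}

Now fix $\kappa$ and the desired radii $a_i$.
For $\varphi\in[0,\Lambda]^d$, integrate from the central radii $a_ie^{\varphi_i}$.
By \eqref{surf}, the continuous map $\varphi\mapsto(\ln[b_i(0)/b_i(\infty)])_i$ sends this cube into itself.
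A Brouwer fixed point gives $b_i(\infty)=a_i$.
\end{proof}

\subsection{Maximum mass}

Let $M_{\max}$ be the supremum of $M$ over all stars with given asymptotic radii, whether stable or not.

\begin{theorem}\label{law}
For every $d\ge1$, all radii $a_1\ge\dots\ge a_d$ and all $\alpha_i\in\{0,\frac12\}$,
\[
 M_{\max}\asymp\bar M\prod_{i\le3}(1+m_*a_i)^{-1/2}.
\]
\end{theorem}

\begin{proof}
Put $j=\min(d,3)$ and $\Pi=\prod_{i\le3}(1+m_*a_i)$.

\emph{Upper bound.}
Lemma \ref{apriori}(d) gives $T\ge GMr^3/R^3$ inside the star, so
\begin{equation}\label{depth}
 \lambda(R)-\lambda(r)\ge\frac{z_s}{14}\Big(1-\frac{r^2}{R^2}\Big).
\end{equation}
We evaluate all quantities at $r=R/2$.
By (b) and \eqref{depth}, the Fermi velocity $v=k/\mu\le1$ obeys $v^2\ge1-e^{-z_s/10}\ge cz_s$.
Since $b_i\ge a_i$ and $\mu\ge\mu_\infty\ge cm_*$,
\[
 1+kb_i\ge cv\,(1+m_*a_i).
\]
Use this in \eqref{count} for $i\le j$, and bound the remaining factors below by one.
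As $\lambda\le0$, \eqref{w} and \eqref{surf} yield
\[
 w(R/2)\ge c\,gGm_*^4\,\Pi\,z_s^{(3+j)/2}.
\]
On the other hand, $R^2w(R/2)\le12z(R/2)\le24z_s$.
Because $GM=z_sR$,
\begin{equation}\label{upper}
 M\le C\bar M\,\Pi^{-1/2}z_s^{(3-j)/4}.
\end{equation}
The bound follows from $z_s<3$.

\emph{Lower bound.}
By Theorem \ref{exist} there is a star with the given radii and $\kappa=1/(1+m_*a_3)\le1$.
Part (b) gives $-\lambda(0)\ge\frac18\ln(1+\kappa^2)\ge\kappa^2/16$.
Since $T\le\min(GM,\,w(0)r^3/3)$ and $H\ge1$,
\[
 \frac{\kappa^2}{16}\le\int_0^\infty\frac{T\,dr}{r^2}\le\frac32\Big(\frac{w(0)}3\Big)^{1/3}(GM)^{2/3}.
\]
From \eqref{count}, \eqref{surf} and $m_0(0)\le m_*$,
\[
 w(0)\le C\,gGm_*^4\,\kappa^3\prod_{i\le d}(1+\kappa m_*a_i).
\]
Hence
\[
 M^2\ge c\bar M^2\kappa^3\prod_{i\le d}(1+\kappa m_*a_i)^{-1}.
\]
For $i\ge4$ we have $1+\kappa m_*a_i\le2$.
For $i\le3$ we have $(1+\kappa m_*a_i)/\kappa=1+m_*a_3+m_*a_i\le2(1+m_*a_i)$.
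Thus $M^2\ge c\bar M^2/\Pi$.
\end{proof}

For periodic fermions and equal radii,
\[
 M_{\max}\asymp\bar M(1+ma)^{-\min(d,3)/2}.
\]
For $d\ge4$ and large $ma$ this exceeds the volume estimate $\bar M(ma)^{-d/2}$ by the unbounded factor $(ma)^{(d-3)/2}$.
The number three has a simple origin.
A non-relativistic gas that explores $j$ extra dimensions is a polytrope of index $(3+j)/2$, and the mass of a polytrope stops growing with its density at index three.

For an anti-periodic fifth dimension, $m_*^2=m^2+1/(4a^2)$.
At fixed $G$, $M_{\max}$ is then of order $a^2$ for small $ma$ and of order $a^{-1/2}$ for large $ma$.
It is not monotonic in the radius, and it is largest when $ma$ is of order one.

\subsection{Five and six dimensions}

Let $d=1$ or $2$.
Define the \emph{continuum model} by replacing the sum over $\n$ with an integral.
Its matter is the free gas in $3+d$ spatial dimensions, with $m_0=m$ and $\N\asymp gk^{3+d}\prod_ib_i$.
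Lemma \ref{apriori} is unchanged, and Theorem \ref{exist} holds because $s=(3+d)/2<3$.
The radii enter \eqref{sys} only through $G\prod_ia_i$.
The mass of the continuum star is therefore $\bar M\prod_i(ma_i)^{-1/2}\mathcal M_d(\kappa)$, where the function $\mathcal M_d$ contains no parameter.
The proof of \eqref{upper} applies with $\Pi=\prod_i ma_i$, so
\[
 C_d=\sup_{\kappa>0}\mathcal M_d(\kappa)
\]
is finite and positive.

\begin{theorem}\label{limit}
Let $d=1$ or $2$, with any boundary conditions.
As $ma_d\to\infty$,
\[
 \frac{M}{\bar M}\prod_i(ma_i)^{1/2}-\mathcal M_d(\kappa)\longrightarrow0
\]
uniformly over all stars. Consequently
\[
 M_{\max}=(C_d+o(1))\,\bar M\prod_i(ma_i)^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $P_0\propto g\mu^{4+d}\prod_ib_i$ be the pressure of the massless continuum gas.
Put
\begin{gather*}
 (\hat P,\hat P_i,\hat\sigma)=(P,P_i,\sigma)/P_0,\qquad \eta=\ln(m/\mu),\\
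 z_i=Q_i/r,\qquad p=r^2AP_0 .
\end{gather*}
With a dot for $r\,d/dr$, \eqref{sys} reads
\begin{equation}\label{auto}
\begin{aligned}
 H\dot z&=\tfrac12p\Big(6\hat P+\sum_i\hat P_i+\hat\sigma\Big)-Hz, &
 H\dot z_i&=p\Big(\hat P_i+\frac{\hat\sigma}{d+2}\Big)-Hz_i,\\
 H\dot p&=p\Big(2H-(d+6)z-\frac{d+2}2\sum_iz_i\Big), &
 H\dot\eta&=z+\tfrac12\sum_iz_i ,
\end{aligned}
\end{equation}
where $H^2=1+p\hat P+z^2+\frac12\sum_iz_i^2+\frac14(\sum_iz_i)^2$.

For $\mu\ge m$, the hatted coefficients are Riemann sums of continuous compactly supported functions, with meshes $1/(\mu b_i)\le1/(ma_d)$.
They converge uniformly to their continuum values.
Those values depend only on $\eta$ and tend to $(1,1,0)$ as $\eta\to-\infty$.

A point with $\eta=0$ lies in the vacuum, where $\lambda$ and $\Phi$ are continuous functions of $z$ and $z_i$.
There $(M/\bar M)^2\prod_ima_i$ equals a numerical constant times $(m_*/m)^4z^2p\,e^{2\lambda+\Phi}$, and $m_*/m\to1$.
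The normalised mass is thus a continuous function of $X=(z,z_i,p)$ at $\eta=0$.

Take any sequence of stars with $ma_d\to\infty$, and compare each with the continuum star of the same $\kappa$.
We may assume that $\kappa$ converges in $[0,\infty]$.
If $\kappa\to0$, then \eqref{depth} and Lemma \ref{apriori}(b) give $z_s\le7\ln(1+\kappa^2)$, and both normalised masses tend to zero by \eqref{upper}.
If the limit is finite and positive, the claim follows from continuous dependence up to the transversal crossing of $\eta=0$.

It remains to treat $\kappa\to\infty$.
First freeze the coefficients at $(1,1,0)$.
The quantities $z_i-2z/(d+6)$ then decay like $1/r$, so they vanish on the regular solution.
Writing $z_i=\zeta$ and $\gamma=(d^2+7d+18)/2$, we are left with
\[
 H\dot\zeta=p-H\zeta,\qquad H\dot p=2p(H-\gamma\zeta),\qquad H^2=1+p+\gamma\zeta^2 .
\]
These imply $H\dot H=p-\gamma\zeta^2$.
The function $V=(H-\zeta)\,p^{-1/(2\gamma-2)}$ has compact sublevel sets in $p>0$, and
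\[
 \frac{\dot V}{V}=-\frac{(H-\gamma\zeta)^2}{(\gamma-1)H(H-\zeta)}\le0 .
\]
On an orbit with $H=\gamma\zeta$ both $p$ and $\zeta$ are constant.
By LaSalle's principle, the regular solution tends to the fixed point $X_*$ given by $\zeta^{-2}=\gamma(\gamma-2)$ and $p=\gamma\zeta^2$.
The Jacobian in the plane has trace $-1$ and determinant $2(\gamma-2)/\gamma>0$, and the transverse eigenvalues are $-1$.
So $X_*$ is a hyperbolic sink.

Near $X_*$ we use $\eta$ as the independent variable.
In a suitable Euclidean norm there is a small ball about $X_*$ that is forward invariant and on which the flow contracts, provided the coefficients are close to $(1,1,0)$.
Far along the sequence, this proviso holds for all $\eta\le\eta_1$, with $\eta_1$ fixed.
By continuous dependence from the centre, the star $X$ and the continuum star $X^c$ both enter the ball at a bounded value of $\eta-\eta(0)$.
From then until $\eta_1$,
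\[
 \frac{d}{d\eta}|X-X^c|\le-c|X-X^c|+o(1).
\]
Since $\eta(0)\to-\infty$, we get $X-X^c\to0$ at $\eta_1$.

Along a subsequence both converge there to one point of the ball.
The continuum solution through that point is a limit of stars, so it obeys the bounds of Lemma \ref{apriori}.
By the argument in Theorem \ref{exist}, it reaches $\eta=0$ at a finite radius.
Continuous dependence now gives the same limit for both normalised masses.
The formula for $M_{\max}$ follows because every $\kappa>0$ occurs.
\end{proof}

In the five-dimensional model of \cite{KS1}, therefore,
\[
 M_{\max}\sim C_1\bar M(ma)^{-1/2}.
\]
In six dimensions the leading term depends on the torus only through its area.
This proves the conclusion of \cite{KS2} in the limit of large radii.

\subsection{Seven dimensions}

We now take $d=3$, periodic fermions and equal radii.
Let $b_0$ be the central radius, and put $x=k(0)b_0$ and $\delta=\kappa^2$.
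The modes occupied at the centre are those with $|\n|<x$.

Normalise $\lambda$ and $\Phi_i$ to vanish at the centre for the moment, and call the corresponding Newton constant $G_0$.
We rescale by
\begin{gather*}
 \mu^2=m^2(1+\delta\theta),\qquad(\lambda,\Phi_i)=\delta(\tilde\lambda,\tilde\Phi),\qquad (T,Q_i)=\delta L(\tilde T,\tilde Q),\\
 r=L\xi,\qquad L^2=\frac{15}{4\pi gG_0m^4\delta^{1/2}x^3}.
\end{gather*}
Each matter function, divided by $gm^4\delta^{3/2}x^3$, takes the form
\begin{equation}\label{sum}
 x^{-3}\sum_\n\big(\theta-y^2e^{-2\delta\tilde\Phi}\big)_+^{3/2}F(y^2,\theta,\tilde\Phi,\delta),\qquad y=|\n|/x,
\end{equation}
with $F$ smooth.
At $\delta=0$, $F=1/(6\pi^2)$ for $\rho$ and $\sigma$, and $F=0$ for the pressures.
The scaled system is thus regular at $\delta=0$.
There $H=1$, $\tilde Q=\frac25\tilde T$ and $-\xi^2\theta'=\frac{16}5\tilde T$, and we obtain
\begin{equation}\label{LE}
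\begin{gathered}
 \theta''+\frac2\xi\theta'=-f_x(\theta),\qquad\theta(0)=1,\quad\theta'(0)=0,\\
 f_x(\theta)=\frac8{\pi^2x^3}\sum_\n\Big(\theta-\frac{|\n|^2}{x^2}\Big)_+^{3/2}.
\end{gathered}
\end{equation}
This describes a Newtonian star with coupling $8G/5$.

The number of lattice points in a ball of radius $t$ is $\frac{4\pi}3t^3+O(1+t^2)$.
The summands in \eqref{sum} and their first derivatives in $(\theta,\tilde\Phi,\delta)$ have uniformly bounded variation in $y$.
Summation by parts shows that \eqref{sum} differs from the corresponding integral by $O(1/x)$ in $C^1$.
That integral is $\theta_+^3$ times a smooth function, hence $C^2$.
In particular, for $\theta\le1$,
\begin{equation}\label{eps}
 f_x(\theta)=\theta_+^3+\epsilon(\theta),\qquad|\epsilon|+|\epsilon'|\le C/x .
\end{equation}

Let $\theta_0$ solve \eqref{LE} with $\epsilon=0$.
It is the Lane--Emden function of index three, with first zero $\xi_1\approx6.897$ and $\omega_0=-\xi_1^2\theta_0'(\xi_1)\approx2.018$ \cite{Chandra}.
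Put $\Xi=\xi_1+1$.
For large $x$ and small $\delta$, Gronwall's inequality applies to the scaled system and to its derivative in $\delta$.
It shows that the solution and its $\delta$-derivative are within $O(1/x)$ of those for $x=\infty$ on $[0,\Xi]$, and that $\Xi$ lies in the vacuum.

We return to the normalisation at infinity.
This introduces factors $e^{O(\delta)}$ that are smooth functions of $\delta$ and of the values at $\Xi$.
Therefore
\begin{gather}
 M=\frac5{32}\sqrt{\frac{15}\pi}\;\frac{\bar M}{(ma)^{3/2}}\Big[\omega(x)+h(\delta)+O(\delta/x)\Big],\label{mass}\\
 \ln(b_0/a)=\delta\,\beta(x,\delta).\label{radius}
\end{gather}
Here $\omega(x)=-\Xi^2\theta'(\Xi)$ is computed from \eqref{LE}, and $h$ is Lipschitz and independent of $x$, with $h(0)=0$.
The function $\beta$ is continuous, and $\beta$ and $\partial_\delta\beta$ are bounded.

\begin{lemma}\label{osc}
As $x\to\infty$,
\begin{gather*}
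 \omega(x)=\omega_0-\frac{9\sqrt6\,\xi_1}{\pi^5\omega_0}\,\frac{S(x)}{x^5}+O(x^{-11/2}),\\
 S(x)=\sum_{\lv\in\mathbb Z^3\setminus\{0\}}\frac{\sin(2\pi|\lv|x)}{|\lv|^5}.
\end{gather*}
There is a $\Delta>0$ such that on every interval of length $\Delta$, $S$ takes a value above $2$ and a value below $-2$.
\end{lemma}

\begin{proof}
Poisson summation, with the Fourier transform of $(1-y^2)_+^{3/2}$ \cite{SW}, gives the absolutely convergent series
\[
 \epsilon(\theta)=\frac{6\,\theta^{3/2}}{\pi^3x^3}\sum_{\lv\ne0}\frac{J_3(2\pi|\lv|x\sqrt\theta)}{|\lv|^3},\qquad0\le\theta\le1 .
\]
We shall use $(t^{n+1}J_{n+1}(st))'=s\,t^{n+1}J_n(st)$ and $|J_n(s)|\le C_ns^{-1/2}$.
Integrating term by term gives $\epsilon_1(\theta)\equiv\int_0^\theta\epsilon=O(x^{-9/2})$.

The difference $\phi=\theta-\theta_0$ satisfies
\[
 \phi(\xi)=-\int_0^\xi t\Big(1-\frac t\xi\Big)\big[f_x(\theta)-f_x(\theta_0)+\epsilon(\theta_0)\big]dt .
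\]
The function $t/\theta_0'(t)$ is $C^1$ on $[0,\Xi]$.
Write $\epsilon(\theta_0)\,dt=d\epsilon_1(\theta_0)/\theta_0'$ and integrate by parts; the last term then contributes $O(x^{-9/2})$.
Gronwall's inequality gives $\phi=O(x^{-9/2})$, and by \eqref{eps},
\[
 \phi''+\frac2\xi\phi'+3(\theta_0)_+^2\phi=-\epsilon(\theta_0)+O(x^{-11/2}).
\]
By scale invariance, $\psi=(\xi\theta_0)'$ solves the homogeneous equation.
It equals $-\omega_0/\xi_1$ for $\xi\ge\xi_1$.
The Wronskian of $\phi$ and $\psi$ at $\Xi$ yields
\begin{equation}\label{wr}
 \omega(x)-\omega_0=-\frac{\xi_1}{\omega_0}\int_0^{\xi_1}\epsilon(\theta_0)\,\psi\,\xi^2d\xi+O(x^{-11/2}).
\end{equation}

With $t=\sqrt{\theta_0}$, the integral in \eqref{wr} is $6\pi^{-3}x^{-3}\sum_{\lv\neq0}|\lv|^{-3}I(2\pi|\lv|x)$, where
\[
 I(s)=\int_0^1t^4J_3(st)K(t^2)\,dt,\qquad K(\theta_0)=\frac{2\xi^2\psi}{|\theta_0'|}.
\]
On $[0,\xi_1]$, $\theta_0=1-\xi^2/6+\cdots$ is a smooth function of $\xi^2$ with non-vanishing derivative.
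Hence
\[
 K(\theta)=6\sqrt6\,(1-\theta)^{1/2}+(1-\theta)^{3/2}K_1(\theta),
\]
with $K_1$ smooth on $[0,1]$.
By Sonine's integral \cite{Watson}, the first term contributes
\[
 6\sqrt6\,\sqrt{\pi/2}\;s^{-3/2}J_{9/2}(s)=6\sqrt6\,s^{-2}\sin s+O(s^{-3}).
\]
In the second term we integrate by parts twice.
There are no boundary terms and the second derivative is integrable, so this term is $O(s^{-5/2})$.
Substitution in \eqref{wr} gives the expansion.

Finally, the series $S$ converges uniformly, and six vectors have $|\lv|=1$.
As the length of an interval grows, the mean of $S(x)(1\pm\sin2\pi x)$ over it tends to $\pm3$, uniformly in its position.
The mean of the non-negative weight $1\pm\sin2\pi x$ tends to $1$.
This proves the last assertion.
\end{proof}

\begin{theorem}\label{many}
Let $d=3$, with periodic fermions and equal asymptotic radii $a$.
\begin{enumerate}
\item[(i)] For large $ma$, the full equations \eqref{sys} have a continuous family of stars along which $M$ has at least $c\,(ma)^{1/3}$ local maxima.
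All these stars are weakly gravitating, with $\kappa^2=O((ma)^{-4/3})$.
\item[(ii)] In the Newtonian limit \eqref{LE} with Euler--Poisson dynamics, a star with large $x$ is spectrally stable if $\omega'(x)\ge0$, and has exactly one growing mode otherwise.
There are infinitely many stable families, separated by unstable ones.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{radius} and $x^2=\delta m^2b_0^2$, fixing $a$ means solving $\delta e^{2\delta\beta}=x^2/(ma)^2$.
For $x_0\le x\le c_0(ma)^{1/3}$ this has a unique small solution.
It is continuous in $x$ and satisfies
\[
 \delta(x)=\frac{x^2}{(ma)^2}+O\Big(\frac{x^4}{(ma)^4}\Big).
\]
On an interval of length $3\Delta$, the last two terms in \eqref{mass} therefore vary by at most $Cx/(ma)^2\le Cc_0^6x^{-5}$.

By Lemma \ref{osc}, each such interval contains points $x_1<x_2<x_3$ with $S(x_1)>2$, $S(x_2)<-2$ and $S(x_3)>2$.
If $x_0$ is large, $\omega(x_2)$ exceeds both $\omega(x_1)$ and $\omega(x_3)$ by at least $cx_2^{-5}$.
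If $c_0$ is small, $M(x_2)$ also exceeds $M(x_1)$ and $M(x_3)$.
Thus every such interval contains a local maximum, and there are at least $c\,(ma)^{1/3}$ disjoint intervals.

(ii) We use Theorem 1.2 of \cite{LZ}.
It assumes $P\in C^1(0,\infty)$, $P'>0$, and $P'(\rho)\sim\text{const}\cdot\rho^{\gamma_0-1}$ at low density with $\frac65<\gamma_0<2$.
These conditions hold here with $\gamma_0=\frac53$.
The theorem states that non-radial perturbations are spectrally stable, and that the number of growing radial modes is $n_--\iota$.
Here $n_-$ is the number of negative directions of the linearised equilibrium operator, in our case $-\nabla^2-f_x'(\theta)$, on radial functions.
When $M/R$ has positive derivative with respect to the central density $\rho_c$, $\iota=1$ if $dM/d\rho_c\ge0$ and $\iota=0$ otherwise.

Let $\psi_x$ be the derivative of the enthalpy profile with respect to its central value, at fixed physical radius.
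It is the regular zero-energy solution of this operator with $\psi_x(0)=1$.
By \eqref{eps}, $\psi_x\to\psi$ in $C^1[0,\Xi]$.
Since $\psi'=-\xi\theta_0^3<0$ on $(0,\xi_1)$, $\psi$ has exactly one zero, and it is simple.
In the vacuum $\xi\psi_x$ is linear, so
\[
 \psi_x(\infty)=(\xi\psi_x)'(\Xi)\longrightarrow-\omega_0/\xi_1<0 .
\]
Hence $\psi_x$ has exactly one zero on $(0,\infty)$ for large $x$, and $n_-=1$ by Sturm's theorem.

The continued enthalpy tends at infinity to a negative constant times $M/R$.
So $\psi_x(\infty)<0$ also shows that $M/R$ has positive derivative with respect to $\rho_c$.
As $\rho_c$ increases with $x$, the stability criterion follows.
By Lemma \ref{osc}, $\omega'$ takes both signs at arbitrarily large $x$.
\end{proof}

These maxima differ from those on the familiar high-density spiral, where the number of growing modes increases without bound \cite{HRU,HL}.
Here stability is regained again and again.
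A fourth family of compact stars has been obtained by introducing two first-order phase transitions \cite{AS}; the present infinite sequence comes from a single free field.
The oscillations are small and our theorem concerns large $ma$, so there is no conflict with the single maximum found numerically in \cite{KS2}.

\section{Conclusion}

We have determined how the maximum mass of a bulk fermion star depends on the extra dimensions, for all sizes and without restriction on the central density.
Each of the three largest radii lowers it by a factor of order $(1+m_*a_i)^{-1/2}$.
Further dimensions act only through $m_*$, the spin degeneracy and bounded factors.
In five and six dimensions the whole rescaled mass curve converges uniformly, which gives an exact asymptotic law.
In seven dimensions the discreteness of the K-K spectrum makes the mass oscillate about the Chandrasekhar value of the index-three polytrope, and produces arbitrarily many maxima.

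Some questions remain.
The constants in Theorem \ref{law} are not optimal, and that theorem does not give strict monotonicity at every radius in the periodic case.
The numbers $C_1$ and $C_2$ are defined by parameter-free differential equations, but we have not evaluated them.
Stability has been proved only in the Newtonian limit, with the modes in chemical equilibrium.
Finally, as in \cite{KS1,KS2}, we have included neither Casimir energy nor a potential for the radii.

\end{document}
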